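\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\BPD}{BPD}
\DeclareMathOperator{\ASM}{ASM}
\DeclareMathOperator{\TSSCPP}{TSSCPP}
\DeclareMathOperator{\wt}{wt}
\newcommand{\stair}[4]{\begin{smallmatrix}#1&#2&\cdot\\ #3&#4&\\ \cdot&&\end{smallmatrix}}

\title{A single-pipe proof of the Huang--Striker correspondence between TSSCPP and ASM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Striker that totally symmetric self-complementary plane partitions (TSSCPP) with reduced pipe dreams inject into alternating sign matrices, preserving weight and permutation, and that the injection is onto when the permutation avoids $1432$. Surjectivity comes from following one pipe: if a TSSCPP inequality fails, some pipe runs vertically through a cross and later horizontally through another, and this exhibits a $1432$ pattern. We also construct the injection from scratch. The proof uses no ladder moves, connectivity theorems, or facts about Schubert polynomials.
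\end{abstract}

\maketitle

\section{Introduction}
\emph{Totally symmetric self-complementary plane partitions} (\emph{TSSCPP}) in a cube of side $2n$ and \emph{alternating sign matrices} (\emph{ASM}) of order $n$ are both counted by $\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}$, by theorems of Andrews~\cite{Andrews}, Zeilberger~\cite{Zeilberger}, and Kuperberg~\cite{Kuperberg}. Explaining this coincidence by a natural bijection is a long-standing problem. Bijections between special subfamilies appear in \cite{ACG,BC,Bettinelli,Striker}. Huang and Striker~\cite{HS} matched large subfamilies by encoding TSSCPP as \emph{pipe dreams} and ASM as \emph{bumpless pipe dreams}. This paper gives a simpler proof of their main theorem.

We write $\TSSCPP^{red}(\pi)$ and $\ASM^{red}(\pi)$ for the sets of TSSCPP and ASM whose encodings are reduced with permutation $\pi$. The encodings and weights are recalled in Section~\ref{sec:background}.

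\begin{theorem}[{\cite[Theorem 1.1]{HS}}]
\label{thm:main}
For every $\pi\in S_n$, there is an explicit injection
\[\varphi:\TSSCPP^{red}(\pi)\longrightarrow\ASM^{red}(\pi)\]
that preserves weight. It is a bijection whenever $\pi$ avoids $1432$.
\end{theorem}

As in \cite{HS}, the theorem is the combination of two statements.
\begin{enumerate}
\item[(A)] If $\pi$ avoids $1432$, every reduced pipe dream of $\pi$ encodes a TSSCPP.
\item[(B)] The reduced pipe dreams and reduced bumpless pipe dreams of any $\pi$ are in explicit weight-preserving bijection.
\end{enumerate}

The main simplification is in (A). The proof in \cite{HS} rewrites the TSSCPP inequalities as a condition on compatible sequences, verifies this condition for the bottom pipe dream, and shows that simple slides preserve it. It then invokes Gao's theorem \cite[Theorem 4.1]{Gao} that simple slides connect the reduced pipe dreams of a $1432$-avoiding permutation, which builds on the connectivity theorem of Bergeron and Billey~\cite{BB}. We replace this whole chain by Lemma~\ref{lem:pipe} and Theorem~\ref{thm:A}, which read a $1432$ pattern directly off any reduced pipe dream that violates an inequality. Gao's theorem is the closest precedent for Lemma~\ref{lem:pipe}; see Remark~\ref{rem:gao}.

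For (B), the proof in \cite{HS} quotes the bijection of Gao and Huang~\cite{GH}. That map is defined by iterated column moves, and its surjectivity is deduced from the two pipe dream formulas for Schubert polynomials. Knutson and Udell~\cite{KU} give another approach, through hybrid pipe dreams. A reader who grants (B) needs only Section~\ref{sec:avoid}. So that no work is left inside a citation, we also prove (B), by showing that both families obey the transition recursion of Lascoux and Sch\"utzenberger~\cite{LS}. Here the maps are known, and our contribution is only a short verification. The recursive strategy was proposed by Huang~\cite{Huang}. On pipe dreams, the map is that of Billey, Holroyd, and Young~\cite[Section 3]{BHY}, found independently by Buch and related to the algorithms of \cite{BB,Little}. On bumpless pipe dreams, it is due to Lascoux~\cite{Lascoux} and Weigandt~\cite[Section 5]{Weigandt}; see also \cite[Section 3]{KW}.

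The only results our proof quotes are the two encodings, Propositions~\ref{prop:asm} and~\ref{prop:bool}, which are needed to state Theorem~\ref{thm:main} in the first place.

We proceed in the following order. Section~\ref{sec:background} fixes definitions and records what happens when two pipes are crossed or uncrossed. Section~\ref{sec:avoid} proves (A). Section~\ref{sec:main} proves (B) and Theorem~\ref{thm:main}. Section~\ref{sec:remarks} relates the argument to the results of \cite{Gao,GH} that it replaces.

\section{Background}
\label{sec:background}
This section introduces the objects in Theorem~\ref{thm:main}, with the permutations and weights assigned to them in \cite{HS}. Cells have matrix coordinates, and all pipes travel north and east. We use seven tiles: the \textbf{blank}, the \textbf{horizontal} and \textbf{vertical} segments, the \textbf{cross}, the \textbf{east turn} (an arc from the south edge to the east edge), the \textbf{north turn} (an arc from the west edge to the north edge), and the \textbf{elbow}, which contains both arcs.

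A permutation $\pi\in S_n$ is understood to fix all integers greater than $n$. It \textbf{contains} $1432$ if $\pi(a)<\pi(m)<\pi(q)<\pi(p)$ for some $a<p<q<m$, and \textbf{avoids} $1432$ otherwise.

\subsection{Alternating sign matrices and bumpless pipe dreams}
We begin with the target of $\varphi$.

\begin{definition}
An \textbf{alternating sign matrix} of order $n$ is an $n\times n$ matrix $A$ in which the nonzero entries of every row and column read $1,-1,1,\ldots,-1,1$. Its \textbf{weight} is the product of $x_i$ over all $(i,j)$ with $A_{ij}=\sum_{i'\le i}A_{i'j}=\sum_{j'\le j}A_{ij'}=0$.
\end{definition}

\begin{definition}[\cite{LLS}]
A \textbf{bumpless pipe dream} (\textbf{BPD}) of size $n$ is an elbow-free tiling of the $n\times n$ grid whose segments form $n$ pipes, each running from the south border to the east border. \textbf{Pipe $i$} is the one that ends in row $i$. The \textbf{permutation} of the BPD sends $i$ to the column where pipe $i$ starts. The \textbf{weight} is the product of $x_i$ over all blanks $(i,j)$. A BPD is \textbf{reduced} if any two pipes cross at most once, and $\BPD^{red}(\pi)$ is the set of reduced BPD with permutation $\pi$.
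\end{definition}

\begin{proposition}[see \cite{Weigandt}]
\label{prop:asm}
Writing $1$ for each east turn, $-1$ for each north turn, and $0$ for every other tile is a weight-preserving bijection from BPD of size $n$ to ASM of order $n$.
\end{proposition}

By definition, $\ASM^{red}(\pi)$ is the image of $\BPD^{red}(\pi)$.

A \textbf{hook} is a pipe with just one turn, its \textbf{corner}. In the \textbf{Rothe BPD} $R_\pi$, each pipe $i$ is the hook with corner $(i,\pi(i))$. This BPD is reduced and has no north turns. Its blanks are the cells $(i,\pi(k))$ with $i<k$ and $\pi(i)>\pi(k)$.

\subsection{Pipe dreams and TSSCPP}
We next describe the source of $\varphi$.

\begin{definition}[\cite{BB}]
A \textbf{pipe dream} is a tiling of the quadrant $\mathbb{Z}_{>0}^2$ by elbows and finitely many crosses. It has \textbf{size $n$} if every cross $(i,j)$ has $i+j\le n$. \textbf{Pipe $i$} is the one that starts on the west border in row $i$. The \textbf{permutation} sends $i$ to the column where pipe $i$ reaches the north border. The \textbf{weight} $\wt(D)$ of a pipe dream $D$ is the product of $x_i$ over all crosses $(i,j)$. Reducedness is defined as for BPD, and $\PD^{red}(\pi)$ is the set of reduced pipe dreams with permutation $\pi$.
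\end{definition}

\begin{definition}
A \textbf{TSSCPP} of order $n$ is an order ideal of $\{1,\ldots,2n\}^3$ that is invariant under permuting coordinates and contains exactly one point from each pair $(i,j,k)$, $(2n+1-i,2n+1-j,2n+1-k)$.
\end{definition}

\begin{proposition}[{\cite[Proposition 2.13]{Striker}}]
\label{prop:bool}
TSSCPP of order $n$ are in explicit bijection with the arrays $b_{i,j}\in\{0,1\}$, $1\le i\le n-1$, $n-i\le j\le n-1$, such that
\[1+\sum_{k=j+1}^{i}b_{k,n-j-1}\ \ge\ \sum_{k=j}^{i}b_{k,n-j}\qquad(1\le j<i\le n-1).\]
\end{proposition}

Set $y_{i,j}=b_{n-i,i+j-1}$ for $i+j\le n$. The pipe dream of the TSSCPP is defined to have its crosses at the cells with $y_{i,j}=1$, and the \textbf{weight} of the TSSCPP is the weight of this pipe dream. After reindexing, Proposition~\ref{prop:bool} identifies TSSCPP of order $n$ with the pipe dreams of size $n$ that satisfy
\begin{equation}
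\label{eq:ineq}
1+\sum_{k=1}^{i}y_{j-k,k}\ \ge\ \sum_{k=1}^{i+1}y_{j-k+1,k}\qquad(1\le i<j\le n-1).
\end{equation}
By definition, $\TSSCPP^{red}(\pi)$ consists of the TSSCPP whose pipe dream lies in $\PD^{red}(\pi)$.

\subsection{Crossing and uncrossing pipes}
\label{sec:toggle}
Here we collect some standard facts that hold in both models. Let $\ell(v)$ be the number of inversions of $v$, and let $vt_{ik}$ be $v$ with the entries in positions $i$ and $k$ exchanged. If $i<k$ and $v(i)<v(k)$, counting inversions gives
\begin{equation}
\label{eq:length}
\ell(vt_{ik})=\ell(v)+1+2\,\#\{j: i<j<k,\ v(i)<v(j)<v(k)\}.
\end{equation}
We write $vt_{ik}\gtrdot v$ when $\ell(vt_{ik})=\ell(v)+1$.

A \textbf{diagram} is either a pipe dream or a \textbf{square diagram}, which is defined like a BPD but with elbows allowed. Its permutation is always found by following the pipes. Take pipes $i<k$ in a diagram with permutation $v$. At the border where the pipes are named, pipe $i$ is on the northwest side of pipe $k$, and the two change sides exactly when they cross. So they cross an odd number of times if and only if $v(i)>v(k)$. This has three consequences.
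\begin{enumerate}
\item[(P1)] The diagram has at least $\ell(v)$ crosses, with equality exactly when it is reduced. In that case the pairs of pipes that cross are the inversions of $v$.
\item[(P2)] If pipes $i<k$ never cross, then pipe $i$ turns north at any elbow they share.
\item[(P3)] At a cross of a reduced pipe dream, the horizontal pipe $p$ and the vertical pipe $q$ satisfy $p<q$ and $v(p)>v(q)$.
\end{enumerate}
If $v\in S_n$, every $D\in\PD^{red}(v)$ has size $n$. Indeed, a pipe $m>n$ meets only elbows by (P1), and so it visits every cell $(i,j)$ with $i+j=m$.

To \textbf{toggle} a cell is to change an elbow there into a cross, or a cross into an elbow.

\begin{lemma}
\label{lem:toggle}
Fix $v$, indices $i<k$, and one of the two kinds of diagram. Consider the pairs $(D,e)$ in which $D$ is a reduced diagram with permutation $v$ whose pipes $i$ and $k$ do not cross, and $e$ is an elbow shared by these pipes. If $vt_{ik}\gtrdot v$, then toggling $e$ is a bijection from these pairs to the reduced diagrams with permutation $vt_{ik}$. Otherwise there are no such pairs.
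\end{lemma}
\begin{proof}
Toggling $e$ gives a diagram with permutation $vt_{ik}$ and $\ell(v)+1$ crosses. Since $v(i)<v(k)$, (P1) and \eqref{eq:length} show that it is reduced and that $vt_{ik}\gtrdot v$. Conversely, if $vt_{ik}\gtrdot v$, then pipes $i$ and $k$ cross exactly once in any reduced diagram for $vt_{ik}$. Toggling that cross gives a diagram for $v$ with $\ell(v)$ crosses. By (P1), it is reduced and its pipes $i$ and $k$ do not cross. The two operations are mutually inverse.
\end{proof}

\section{Recognizing $1432$-avoiding pipe dreams as TSSCPP}
\label{sec:avoid}
This section proves statement (A). Figure~\ref{fig:pipe} illustrates both steps.

\begin{lemma}
\label{lem:pipe}
Let $D\in\PD^{red}(\pi)$. If some pipe of $D$ passes vertically through a cross and later passes horizontally through a cross, then $\pi$ contains $1432$.
\end{lemma}
\begin{proof}
Call this pipe $q$, and let it meet pipe $p$ at the first cross and pipe $m$ at the second. By (P3),
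\[p<q<m\qquad\text{and}\qquad\pi(m)<\pi(q)<\pi(p).\]
Between the two crosses, pipe $q$ turns east at some elbow $(i,j)$. The first cross is below row $i$ and the second is to the right of column $j$. Pipes travel north and east, so $i<p$ and $j<\pi(m)$.

Among the elbows $(a,b)$ with $a\le i$ and $b\le j$, choose one with $a+b$ least. All tiles due west or due north of it are crosses, so $\pi(a)=b$. Thus $a<p$ and $\pi(a)<\pi(m)$, and the positions $a,p,q,m$ carry the pattern $1432$.
\end{proof}

\begin{theorem}
\label{thm:A}
If $\pi\in S_n$ avoids $1432$, then every $D\in\PD^{red}(\pi)$ satisfies \eqref{eq:ineq}, and so is the pipe dream of a TSSCPP of order $n$.
\end{theorem}
\begin{proof}
The cells occurring in one inequality \eqref{eq:ineq} form a zigzag
\[(j,1),\ (j-1,1),\ (j-1,2),\ (j-2,2),\ \ldots,\ (j-i,i),\ (j-i,i+1),\]
whose steps go alternately north and east. The right side counts the crosses in odd positions of the zigzag, and the sum on the left counts those in even positions. If the inequality fails, the former outnumber the latter by at least two. Hence some two crosses in odd positions have only elbows between them along the zigzag. The vertical pipe of the first cross leaves it heading north, follows the zigzag through these elbows, and enters the second cross from the west. By Lemma~\ref{lem:pipe}, $\pi$ contains $1432$.
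\end{proof}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.8]
\fill[gray!25] (0.5,-0.5) rectangle (2.5,-1.5);
\fill[gray!25] (0.5,-1.5) rectangle (1.5,-2.5);
\foreach \a/\m in {1/4,2/3,3/2,4/1}{
  \foreach \b in {1,...,\m}{
    \draw[gray!60] (\b-0.5,-\a-0.5) rectangle (\b+0.5,-\a+0.5);}
  \node at (0.1,-\a) {$\a$};
  \node at (\a,-0.1) {$\a$};}
\draw[thick,rounded corners=8pt] (0.5,-1)--(1,-1)--(1,-0.5);
\draw[thick,rounded corners=8pt] (0.5,-2)--(3,-2)--(3,-1)--(4,-1)--(4,-0.5);
\draw[line width=2pt,rounded corners=8pt] (0.5,-3)--(1,-3)--(1,-1)--(3,-1)--(3,-0.5);
\draw[thick,rounded corners=8pt] (0.5,-4)--(1,-4)--(1,-3)--(2,-3)--(2,-0.5);
\end{tikzpicture}
\caption{Inequality \eqref{eq:ineq} fails on the shaded zigzag. The bold pipe is vertical at $(2,1)$ and then horizontal at $(1,2)$. Together with the two pipes it crosses and the pipe at the northwest elbow, it forms the pattern $1432$.}
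\label{fig:pipe}
\end{figure}

\section{An injection from TSSCPP to ASM in the reduced case}
\label{sec:main}
This section shows that reduced pipe dreams and reduced BPD satisfy the same recursion, and then deduces statement (B) and Theorem~\ref{thm:main}.

\subsection{The recursion}
Order the cells of the $n\times n$ grid by rows from top to bottom, and from left to right within a row. Fix $\pi\in S_n$ other than the identity. Let $r$ be the largest index with $\pi(r)>\pi(r+1)$, and let $s$ be the largest index with $\pi(s)<\pi(r)$. Put
\[c=\pi(s),\qquad z=(r,c),\qquad v=\pi t_{rs},\qquad U=\{vt_{qr}: q<r,\ vt_{qr}\gtrdot v\}.\]
Both $\pi$ and $v$ are increasing on the positions after $r$, and $s$ is the first of these positions at which $v$ exceeds $v(r)=c$. So \eqref{eq:length} gives:
\begin{enumerate}
\item[(T1)] For $k>r$, we have $vt_{rk}\gtrdot v$ if and only if $k=s$.
\end{enumerate}
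Each $u\in U\cup\{v\}$ lies in $S_n$, is increasing on the positions after $r$, and has $u(r)\le c$. So the description of the blanks of a Rothe BPD gives:
\begin{enumerate}
\item[(T2)] The last blank of $R_\pi$ is $z$. For $u\in U\cup\{v\}$, all blanks of $R_u$ come before $z$.
\end{enumerate}

\begin{definition}
Let $X$ stand for $\PD^{red}$ or $\BPD^{red}$. A \textbf{transition bijection} for $X(\pi)$ is a bijection
\[X(v)\sqcup\bigsqcup_{u\in U}X(u)\longrightarrow X(\pi)\]
that multiplies weights by $x_r$ on $X(v)$ and preserves weights on each $X(u)$.
\end{definition}

\subsection{Transition for pipe dreams}
Once again we follow a single pipe. Marking an elbow and trading it for a cross is the device Huang~\cite{Huang} uses on BPD. The last step of the proof is the path argument familiar from the involution principle~\cite{GM}; it makes separate proofs of termination and invertibility unnecessary.

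\begin{lemma}
\label{lem:PD}
There is an explicit transition bijection for $\PD^{red}(\pi)$.
\end{lemma}
\begin{proof}
Consider the pairs $(D,e)$ with $D\in\PD^{red}(v)$ and $e$ an elbow on pipe $r$. Give such a pair the weight $x_i\wt(D)$, where $i$ is the row of $e$. Let $N$ and $E$ be the sets of pairs in which pipe $r$ turns north and east at $e$, respectively. Write $N=N^\times\sqcup N^\circ$ and $E=E^\times\sqcup E^\circ$, where $\times$ means that the two pipes at $e$ cross somewhere in $D$, and $\circ$ that they do not. By (P2), Lemma~\ref{lem:toggle}, and (T1), toggling $e$ gives weight-preserving identifications
\begin{equation}
\label{eq:ends}
E^\circ\cong\bigsqcup_{u\in U}\PD^{red}(u),\qquad N^\circ\cong\PD^{red}(\pi).
\end{equation}

The turns of pipe $r$ go north, east, north, \ldots, east, north. The first is in row $r$, and each turn to the east is in the same row as the turn after it. So
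\[\alpha:\PD^{red}(v)\sqcup E\to N,\qquad D\mapsto(D,\text{first turn}),\quad (D,e)\mapsto(D,\text{turn after }e)\]
is a bijection. It multiplies weights by $x_r$ on $\PD^{red}(v)$ and preserves them on $E$.

If the two pipes at $e$ cross, say at $f$, let $D'$ be $D$ with both $e$ and $f$ toggled. This just exchanges the portions of the two pipes between $e$ and $f$. The permutation and the number of crosses are unchanged, so $D'\in\PD^{red}(v)$, and $(D,e)\mapsto(D',f)$ is a weight-preserving involution of $N^\times\sqcup E^\times$. The two portions do not cross, and pipe $r$ turns north at the marked elbow exactly when it uses the northwest portion. Since pipe $r$ changes portions, the involution restricts to a bijection $\beta:N^\times\to E^\times$.

Draw the arrows of $\alpha$ and $\beta$ on the finite set $\PD^{red}(v)\sqcup E\sqcup N$. Each element has at most one incoming and at most one outgoing arrow, so the graph is a disjoint union of paths and cycles. The starting points of the paths are the elements of $\PD^{red}(v)\sqcup E^\circ$, and their endpoints are the elements of $N^\circ$. By \eqref{eq:ends}, sending the start of each path to its end is a transition bijection.
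\end{proof}

\subsection{Transition for bumpless pipe dreams}
On this side no iteration is needed, because the tiles after $z$ are forced.

\begin{lemma}
\label{lem:forced}
Let $B$ be a square diagram with permutation $u$. Let $F$ be a final segment of the cells that contains no blank of $R_u$ and no elbow of $B$. Then $B$ and $R_u$ agree on $F$, including the names of the pipes.
\end{lemma}
\begin{proof}
Go through $F$ backwards. The south and east edges of the current cell each lie on the border or on a later cell, so they carry the same pipes in $B$ as in $R_u$. At least one is occupied, since the tile of $R_u$ is neither a blank nor a north turn. This determines the tile, and with it the names on the other two edges. The tile is a straight segment if only one of the two edges is occupied, an east turn if both carry the same pipe, and a cross if they carry different pipes.
\end{proof}

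\begin{lemma}
\label{lem:BPD}
There is an explicit transition bijection for $\BPD^{red}(\pi)$.
\end{lemma}
\begin{proof}
Let $F$ be the set of cells after $z$. Let $Y$ be the set of reduced square diagrams with permutation $v$ that have an elbow at $z$ and nowhere else, weighted by their blanks. By (T2) and Lemma~\ref{lem:forced}:
\begin{itemize}
\item Every element of $\BPD^{red}(v)\sqcup Y$ agrees with $R_v$ on $F$. So its pipes $r$ and $s$ are the hooks with corners $z=(r,c)$ and $(s,\pi(r))$.
\item Every element of $\BPD^{red}(\pi)$ agrees with $R_\pi$ on $F$. So its pipes $r$ and $s$ are the hooks with corners $(r,\pi(r))$ and $(s,c)$, and its tile at $z$ is a blank or a north turn.
\end{itemize}
The diagrams $R_v$ and $R_\pi$ differ only in these hooks. Hence erasing either pair of hooks and drawing the other interchanges the tiles of $R_v$ and $R_\pi$ on $F$, removes or adds the south-to-east arc at $z$, and changes no earlier tile and no other pipe. It preserves reducedness, because every cross on pipe $r$ or $s$ lies in $F$, where the diagram agrees with a Rothe BPD. We obtain a bijection
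\[\BPD^{red}(v)\sqcup Y\longrightarrow\BPD^{red}(\pi).\]
On $\BPD^{red}(v)$ it creates one blank, at $z$, and so multiplies the weight by $x_r$. On $Y$ it leaves the blanks unchanged.

It remains to see that toggling $z$, which also leaves the blanks unchanged, identifies $Y$ with $\bigsqcup_{u\in U}\BPD^{red}(u)$. In an element of $Y$, let $q$ be the pipe that turns north at $z$. It lies to the left of column $c$ before reaching $z$, and above row $r$ afterwards. So $q<r$, and pipe $q$ does not cross the hook $r$. By Lemma~\ref{lem:toggle}, $u=vt_{qr}$ lies in $U$ and toggling $z$ gives an element of $\BPD^{red}(u)$.

Conversely, let $u=vt_{qr}\in U$. Then $u(q)=c>u(r)$, so pipes $q$ and $r$ cross at $z$ in $R_u$. By (T2) and Lemma~\ref{lem:forced}, applied to $F\cup\{z\}$, they cross at $z$ in every element of $\BPD^{red}(u)$. By Lemma~\ref{lem:toggle}, toggling this cross gives an element of $Y$.
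\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define weight-preserving bijections $\Phi_\pi:\PD^{red}(\pi)\to\BPD^{red}(\pi)$ for $\pi\in S_n$, by induction on the position of the last blank of $R_\pi$. If there is no blank, then $\pi$ is the identity. By (P1) and Lemma~\ref{lem:forced}, each side then has a single element, of weight $1$. Otherwise, (T2) allows us to define $\Phi_\pi$ as the composite
\[\PD^{red}(\pi)\longrightarrow\bigsqcup_{u\in U\cup\{v\}}\PD^{red}(u)\xrightarrow{\ \bigsqcup\Phi_u\ }\bigsqcup_{u\in U\cup\{v\}}\BPD^{red}(u)\longrightarrow\BPD^{red}(\pi).\]
The first map is the inverse of the bijection of Lemma~\ref{lem:PD}, and the last is the bijection of Lemma~\ref{lem:BPD}. The factors $x_r^{-1}$ and $x_r$ on the part indexed by $v$ cancel, so $\Phi_\pi$ preserves weight.

For $T\in\TSSCPP^{red}(\pi)$ with pipe dream $D$, let $\varphi(T)$ be the ASM of $\Phi_\pi(D)$. Thus $\varphi$ is the composite of the weight-preserving maps
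\[\TSSCPP^{red}(\pi)\hookrightarrow\PD^{red}(\pi)\xrightarrow{\ \sim\ }\BPD^{red}(\pi)\xrightarrow{\ \sim\ }\ASM^{red}(\pi),\]
and is injective. If $\pi$ avoids $1432$, the first map is onto by Theorem~\ref{thm:A}, so $\varphi$ is a bijection.
\end{proof}

\begin{example}
For $\pi=1342$ we have $r=3$, $s=4$, $z=(3,2)$, $v=1324$, and $U=\{2314\}$. One path from the proof of Lemma~\ref{lem:PD} is shown below, with $+$ for a cross and $\circ$ for the marked elbow.
\[
\stair{+}{\cdot}{+}{\cdot}\ \cong\
\stair{\circ}{\cdot}{+}{\cdot}\ \xrightarrow{\alpha}\
\stair{\cdot}{\circ}{+}{\cdot}\ \xrightarrow{\beta}\
\stair{\cdot}{+}{\circ}{\cdot}\ \xrightarrow{\alpha}\
\stair{\cdot}{+}{\cdot}{\circ}\ \cong\
\stair{\cdot}{+}{\cdot}{+}
\]
It starts at the only reduced pipe dream of $2314$, which $\Phi_{2314}$ sends to $R_{2314}$. Toggling $z$ in $R_{2314}$ and exchanging the hooks shows that $\varphi$ sends the TSSCPP with crosses $(1,2),(2,2)$ to
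\[\left(\begin{array}{rrrr}0&1&0&0\\0&0&1&0\\1&-1&0&1\\0&1&0&0\end{array}\right).\]
Both objects have weight $x_1x_2$.
\end{example}

\section{Concluding remarks}
\label{sec:remarks}
We end by returning to the two theorems quoted in the original proof. Neither remark is used above.

\begin{remark}
\label{rem:gao}
The direction of Gao's theorem used in \cite{HS} follows quickly from Lemma~\ref{lem:pipe}. A ladder move that is not a simple slide produces an elbow $(i,j)$ with crosses at $(i+1,j)$ and $(i,j+1)$. The pipe that turns east at this elbow satisfies the hypothesis of Lemma~\ref{lem:pipe}. So if $\pi$ avoids $1432$, every ladder move in $\PD^{red}(\pi)$ is a simple slide. Ladder moves connect $\PD^{red}(\pi)$ by \cite[Theorem 3.7]{BB}, and hence simple slides do.
\end{remark}

\begin{remark}
The map $\varphi$ constructed here is the same as the one in \cite{HS}. The bijections of Lemmas~\ref{lem:PD} and~\ref{lem:BPD} are the transition cases of the bijections for Monk's rule recalled in \cite[Section 4]{GH}. The Gao--Huang bijection intertwines these by \cite[Theorem 4.5]{GH}, so it satisfies the recursion that defines $\Phi_\pi$.
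\end{remark}

\end{document}
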